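# A short proof of the representation formula for the Ψ-Hofer–Zehnder capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Lu proved that the Hofer–Zehnder capacity of a bounded convex domain, relative to a symplectic matrix Ψ, is the least action of a generalized Ψ-characteristic on its boundary. We give a short, self-contained proof for every Ψ, with no regularity assumption on the boundary. It uses no dual action principle, no fractional Sobolev space, no infinite-dimensional degree, and no Sard or genericity argument.

## 1. The theorem

Let $J$ be the standard complex structure on $\mathbb R^{2n}$ and let $\Psi\in\mathrm{Sp}(2n,\mathbb R)$. A **Ψ-path** is an absolutely continuous map $x:[0,T]\to\mathbb R^{2n}$, $T>0$, with $x(T)=\Psi x(0)$. Put
$$
Lx=-J\dot x,\qquad A(x)=\frac12\int_0^T\langle Lx,x\rangle\,dt .
$$

Let $D\subset\mathbb R^{2n}$ be a bounded open convex set containing a fixed point of $\Psi$. Let $\mathcal H$ be the set of smooth functions $H:D\to[0,\infty)$ that vanish near some fixed point of $\Psi$ in $D$ and equal $\max H$ outside a compact subset of $D$. Call $H\in\mathcal H$ **admissible** if every Ψ-path $x:[0,T]\to D$ with $T\le1$ and $\dot x=J\nabla H(x)$ is constant. The **Ψ-Hofer–Zehnder capacity** is
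$$
c=c^\Psi_{\rm HZ}(D)=\sup\{\max H: H\in\mathcal H\text{ admissible}\}\in[0,\infty].
$$

A **generalized Ψ-characteristic** is a nonconstant Ψ-path $x$ in $\partial D$ such that, for almost every $t$,
$$
\langle Lx(t),u-x(t)\rangle\le0\quad\text{for all }u\in D. \tag{1}
$$
If $\partial D$ is $C^1$, with outer unit normal $\nu$, a **Ψ-characteristic** is a $C^1$ embedded Ψ-path in $\partial D$ with $\dot x\in\mathbb RJ\nu(x)$. Its two endpoints are allowed to coincide, as they must when $\Psi=I$.

**Theorem 1** (Jin–Lu [JL, Theorem 1.4]). *There is a generalized Ψ-characteristic $x^*$ such that*
$$
c^\Psi_{\rm HZ}(D)=A(x^*)=\min\{A(x)>0: x\text{ is a generalized Ψ-characteristic}\}.
$$
*If $\partial D$ is $C^{1,1}$, or merely $C^1$, the same holds with the word "generalized" deleted.*

### Previous proofs

Clarke [C2] proved that generalized Ψ-characteristics exist. For $\Psi=I$ and smooth boundary, the formula is due to Hofer and Zehnder [HZ1, HZ2]. Künzle [K] removed the smoothness assumption; see also Artstein-Avidan and Ostrover [AO2]. For general Ψ, the only proof we know is that of [JL, §§2–3]. It follows the Hofer–Zehnder scheme and has three substantial parts.

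1. A characteristic of least action is constructed by Clarke's dual principle [C1]. Without smoothness, this uses subdifferential calculus and a nonsmooth multiplier rule.
2. The Hamiltonian is extended quadratically, with a slope outside the action spectrum, to obtain the Palais–Smale condition. Such a slope is found by perturbing $\partial D$ in [HZ1], and by a Sard-type theorem for the spectrum in [JL].
3. A linking argument is carried out in a space of type $H^{1/2}$, using Leray–Schauder degree and a regularity result for critical points.

### What is new

Our contribution is a proof that dispenses with the first two parts and makes the third elementary. This also simplifies the classical case $\Psi=I$.

Let $h(v)=\sup_{u\in D}\langle u,v\rangle$, and define the length of a Ψ-path by $\ell(y)=\int h(Ly)\,dt$. We prove the following inequality directly.

**Proposition 2.** *Every Ψ-path $y$ with $A(y)>0$ satisfies $c\le \ell(y)^2/(4A(y))$.*

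The three simplifications are these.

- **No minimizer is constructed in advance.** The path $y$ is arbitrary. Once $c$ is known to be finite, the definition of $c$ produces $x^*$, and Proposition 2 shows that it is minimal.
- **Resonance is allowed.** We extend the Hamiltonian by a quadratic *plus a linear* function of a gauge. The linear term gives an a priori bound for every slope, so nothing about the action spectrum is needed.
- **The topology is finite-dimensional.** We use only that a sphere is not contractible. No minimax value or deformation lemma appears.

Beyond that fact and calculus, we use the spectral theorem for compact symmetric operators, the Arzelà–Ascoli theorem, and weak compactness in $L^2$. No result on capacities or from critical point theory is quoted.

Several ideas are borrowed. Extending $H$ so that the new orbits have nonpositive action, and extracting orbits from a finite capacity, are due to Hofer and Zehnder. Pushing a sphere across a half-space comes from [BR, EH, S], and estimate (7) below is a variant of a computation of Sikorav [S] (see [JL, §5.1]). Galerkin approximation of the action goes back to Rabinowitz [R]. Property (G3) is a nonquadraticity condition of the kind used by Costa and Magalhães [CM]. Length–action expressions for the classical capacity appear in [AO1]. Obtaining generalized orbits as limits of smooth ones is standard; see [M] for a general treatment.

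## 2. Preliminaries

If $\Psi p=p$, then every Ψ-path satisfies
$$
\int_0^T\langle Lx,p\rangle\,dt=\langle\Psi x(0),J\Psi p\rangle-\langle x(0),Jp\rangle=0 .
$$
So translating $D$, the paths and the Hamiltonians by $-p$ preserves $A$, $\ell$ and all the notions above. We may therefore place any chosen fixed point in $D$ at the origin.

When $0\in D$, let $j(z)=\inf\{r>0:z\in rD\}$ be the gauge of $D$. Both $j$ and $h$ lie between positive multiples of $|\cdot|$, and $\langle v,z\rangle\le h(v)j(z)$.

**Lemma 3.** *For each $\varepsilon>0$ there is a convex, positively 1-homogeneous function $\rho$, smooth away from $0$, with $j\le\rho\le(1+\varepsilon)j$.*

*Proof.* Let $\delta=\varepsilon/(1+\varepsilon)$. Convolving $j$ with a narrow even mollifier gives a smooth convex function $k$ with $j\le k\le j+\delta$. On $\{k=1\}$ we have $\langle\nabla k(z),z\rangle\ge1-k(0)>0$. By the implicit function theorem, the gauge $\rho$ of $\{k<1\}$ is smooth away from $0$. The bounds follow from $(1-\delta)D\subset\{k<1\}\subset D$. ∎

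Let $X$ be the space of Ψ-paths on $[0,1]$ with $\dot x\in L^2$. Write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_p$ for the $L^p$ norm.

**Lemma 4.** *The operator $L:X\to L^2$ is symmetric. The space $L^2$ has an orthonormal basis of eigenfunctions $e_k\in X$ of $L$, with eigenvalues satisfying $|\lambda_k|\to\infty$.*

*Proof.* Since $\Psi$ is symplectic, $(Lx,y)-(x,Ly)=-[\langle Jx,y\rangle]_0^1=0$ for $x,y\in X$.

The entire function $\mu\mapsto\det(e^{\mu J}-\Psi)$ does not vanish at $\mu=i$. Otherwise the complexification of $L$ would have an eigenfunction $e^{itJ}v$ with eigenvalue $i$, contradicting symmetry. Hence this function is nonzero at some real $\mu$.

For this $\mu$ and any $g\in L^2$, the solutions of $(L-\mu)x=g$ are
$$
x(t)=e^{\mu tJ}x(0)+\int_0^te^{\mu(t-s)J}Jg(s)\,ds ,
$$
and exactly one of them lies in $X$. By this formula and Arzelà–Ascoli, $(L-\mu)^{-1}$ is a compact operator on $L^2$. It is symmetric and injective, so the spectral theorem applies. ∎

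For $N>0$, let $V_N$ be the finite-dimensional span of the $e_k$ with $|\lambda_k|\le N$, and let $P_N$ be the orthogonal projection onto $V_N$. Let $V_N^+$ be the span of the $e_k$ with $0<\lambda_k\le N$, and write $x^+$ for the orthogonal projection of $x\in V_N$ onto $V_N^+$.

For $x\in X$, symmetry gives $LP_Nx=P_NLx$ and $2A(x)=\sum\lambda_k(x,e_k)^2$. Choose $\lambda_*>0$ so that no eigenvalue lies in $(0,\lambda_*)$. Then $\lambda_*\lambda_k\le\lambda_k^2$ for all $k$, so
$$
2\lambda_*A(x)\le\|Lx\|_2^2\qquad(x\in X). \tag{2}
$$

## 3. Proof of Proposition 2

Write $\ell=\ell(y)$, and let $H\in\mathcal H$ have $m=\max H>\ell^2/(4A(y))$. We must show that $H$ is not admissible. Translate so that $H$ vanishes near $0\in D$, and fix $b$ with
$$
\frac{\ell^2}{4A(y)}<b<m. \tag{3}
$$

We first parametrize $y$ by length. Put $\sigma(t)=\ell^{-1}\int_0^th(Ly)$. Since $h$ is sublinear,
$$
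h\big(-J(y(t')-y(t))\big)\le\ell\,(\sigma(t')-\sigma(t))\qquad(t\le t').
$$
Thus $y=\tilde y\circ\sigma$ for a Lipschitz Ψ-path $\tilde y$ on $[0,1]$ with $h(L\tilde y)\le\ell$ almost everywhere. The action is a line integral, so $A(\tilde y)=A(y)$. We may therefore assume that $y\in X$ and
$$
(Ly,x)\le\ell\int_0^1j(x)\,dt\qquad(x\in L^2). \tag{4}
$$

### Step 1. Extending the Hamiltonian

Extend $H$ to $\mathbb R^{2n}$ by the value $m$. Choose $\rho$ as in Lemma 3 and $\theta\in(0,1)$ so that the compact support of $H-m$ lies in $\{\rho<\theta\}$. Let $\chi$ be a smooth nondecreasing function equal to $0$ on $[0,\theta]$ and to $1$ on $[1,\infty)$. Define
$$
q(r)=br^2+(m-b)r,\qquad f=(1-\chi)m+\chi q,\qquad G=H-m+f\circ\rho .
$$
Then $G$ is smooth, equals $H$ on $\{\rho\le\theta\}$, and equals $f\circ\rho$ on $\{\rho\ge\theta\}$. Also $\nabla G=0$ on $\{\rho=\theta\}$.

Since $q\le m$ on $[0,1]$, we have $f(r)\ge q(r)\ge br^2$ and
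$$
2f-rf'=2(1-\chi)m+\chi\,(m-b)r+r\chi'\,(m-q)\ \ge\ (m-b)r
$$
for all $r\geq0$. Put $R(z)=2G(z)-\langle\nabla G(z),z\rangle$. Euler's identity $\langle\nabla\rho(z),z\rangle=\rho(z)$ and the boundedness of $\nabla\rho$ now give, for some $C>0$:

- **(G1)** $G=0$ near $0$, $\ 0\le G(z)\le C|z|^2$, and $|\nabla G(z)|\le C|z|$.
- **(G2)** $G\ge bj^2-b$.
- **(G3)** $R\ge(m-b)\rho$ on $\{\rho\ge\theta\}$.

For $x\in X$ put $\Phi(x)=A(x)-\int_0^1G(x)\,dt$. Then
$$
2\Phi(x)+\int_0^1R(x)\,dt=(Lx-\nabla G(x),x). \tag{5}
$$

**It suffices to find $x\in X$ with $Lx=\nabla G(x)$ and $\Phi(x)>0$.** Indeed, such an $x$ is nonconstant because $G\ge0$. It therefore avoids $\{\rho=\theta\}$, which consists of equilibria. By (5), $\int R(x)\,dt<0$, so by (G3) the path cannot lie in $\{\rho>\theta\}$. Hence it lies in $\{\rho<\theta\}\subset D$ and solves $\dot x=J\nabla H(x)$. So $H$ is not admissible.

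### Step 2. Two estimates

*There is $\beta>0$, independent of $N$, such that*
$$
\Phi\ge\beta\quad\text{on}\quad\Sigma_N=\{x\in V_N^+:A(x)=2\beta\}. \tag{6}
$$

Choose $\eta>0$ so that $G(z)=0$ for $|z|\le2\eta$. For $u,v\in\mathbb R^{2n}$ with $|u|\le\eta$, either $|u+v|\le2\eta$ or $|u+v|\le2|v|$. In both cases $G(u+v)\le4C|v|^2$.

The form $A$ is positive definite on the finite-dimensional space $V^+_{16C}$. So we can choose $\beta>0$ such that $u\in V^+_{16C}$ and $A(u)\le2\beta$ imply $\|u\|_\infty\le\eta$. Given $x\in\Sigma_N$, write $x=u+v$ with $u=P_{16C}x$. Then $A(u)+A(v)=2\beta$, $A(u)\ge0$, and $A(v)\ge8C\|v\|_2^2$. Hence
$$
\int_0^1G(x)\,dt\le4C\|v\|_2^2\le\tfrac12A(v)\le\beta,
$$
which proves (6).

Next put $y_N=P_Ny$. Since $A(y_N)\to A(y)$, (3) gives $A(y_N)>\ell^2/(4b)$ for all large $N$. From now on $N$ is that large; in particular $y_N^+\ne0$. *We claim that*
$$
\Phi(x)\le b\quad\text{whenever }x\in V_N\text{ and }x^+=sy_N^+\text{ with }s\ge0. \tag{7}
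$$

For such $x$ we have $(x-sy_N)^+=0$, so
$$
0\ge A(x-sy_N)=A(x)-s(Ly,x)+s^2A(y_N).
$$
Using (4) and completing the square,
$$
A(x)\le\int_0^1\Big(s\ell\,j(x)-\frac{(s\ell)^2}{4b}\Big)dt\le b\int_0^1j(x)^2\,dt .
$$
Now (G2) gives (7).

### Step 3. Approximate solutions

The $L^2$ gradient of $\Phi|_{V_N}$ is
$$
Z_N(x)=Lx-P_N\nabla G(x).
$$
This is a smooth vector field of linear growth on a finite-dimensional space, so it has a complete flow $\phi_\tau$.

Suppose that $\|Z_N\|_2\ge\delta>0$ on $\{x\in V_N:\Phi(x)\ge\beta\}$. By (6),
$$
\Phi(\phi_\tau x)\ge\beta+\delta^2\tau\qquad(x\in\Sigma_N,\ \tau\ge0).
$$
In particular $A(\phi_\tau x)>0$, so $(\phi_\tau x)^+\neq0$. Thus
$$
\gamma_\tau(x)=\frac{(\phi_\tau x)^+}{\|(\phi_\tau x)^+\|_2}
$$
is a homotopy of maps from the ellipsoid $\Sigma_N$ to the unit sphere of $V_N^+$, and $\gamma_0$ is a homeomorphism. Once $\delta^2\tau>b$, estimate (7) shows that $\gamma_\tau$ misses the point $y_N^+/\|y_N^+\|_2$. It is therefore null-homotopic. This is impossible, because a sphere is not contractible.

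So no such $\delta$ exists. All norms on $V_N$ are equivalent, so for each large integer $N$ there is $x_N\in V_N$ with
$$
\Phi(x_N)\ge\beta,\qquad\|Z_N(x_N)\|_\infty\le1/N. \tag{8}
$$

### Step 4. Passing to the limit

By (5) and (8),
$$
\int_0^1R(x_N)\,dt\le(Z_N(x_N),x_N)\le\|x_N\|_1/N .
$$
By (G3), $R(z)\ge\kappa|z|-C'$ on $\mathbb R^{2n}$ for some constants $\kappa,C'>0$. Hence $\|x_N\|_1$ is bounded. This is the purpose of the linear term in $q$.

By (8) and (G1), $\|\dot x_N\|_2\le1+C\|x_N\|_2$. Consequently
$$
\|x_N\|_\infty\le\|x_N\|_1+\|\dot x_N\|_2\le\|x_N\|_1+1+C\|x_N\|_1^{1/2}\|x_N\|_\infty^{1/2}.
$$
So $\|x_N\|_\infty$ and $\|\dot x_N\|_2$ are bounded. By Arzelà–Ascoli, a subsequence converges uniformly to some $x$. Along it,
$$
Lx_N=Z_N(x_N)+P_N\nabla G(x_N)\longrightarrow\nabla G(x)\quad\text{in }L^2 .
$$
Therefore $x\in X$, $Lx=\nabla G(x)$, and $\Phi(x)=\lim\Phi(x_N)\ge\beta>0$. By Step 1, this proves Proposition 2. ∎

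## 4. Proof of Theorem 1

Assume $0\in D$. For $v\neq0$, the loop $t\mapsto e^{2\pi tJ}v-v$ on $[0,1]$ starts and ends at $0$. It is thus a Ψ-path, and its action is $\pi|v|^2>0$. Proposition 2 gives $c<\infty$.

**Every positive action is at least $c$.** If $y$ is a generalized Ψ-characteristic, then (1) gives $h(Ly)=\langle Ly,y\rangle$ almost everywhere. So $\ell(y)=2A(y)$. If $A(y)>0$, Proposition 2 reads $c\le A(y)$.

**The value $c$ is attained.** For $0<\varepsilon\le1$, take $\rho_\varepsilon$ as in Lemma 3. Convexity and homogeneity give, for $z\neq0$,
$$
\langle\nabla\rho_\varepsilon(z),u\rangle\le\rho_\varepsilon(u),\quad\text{with equality when }u=z. \tag{9}
$$
Since $\rho_\varepsilon\le2j$, it follows that $|\nabla\rho_\varepsilon|\le M$ for a constant $M$ independent of $\varepsilon$.

Choose a smooth function $F$ on $[0,\infty)$ with $0\le F'\le c+2\varepsilon$, equal to $0$ near $0$ and to $c+\varepsilon$ on a neighbourhood of $[1,\infty)$. The Hamiltonian $F(\rho_\varepsilon^2)$ belongs to $\mathcal H$ and has maximum greater than $c$. By the definition of $c$, it has a nonconstant orbit $z:[0,T]\to D$ with $0<T\le1$ and $z(T)=\Psi z(0)$.

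Along this orbit $\rho_\varepsilon$ has a constant value $r>0$, and $F'(r^2)>0$. Put $x_\varepsilon(t)=z(Tt)/r$ and $a_\varepsilon=TF'(r^2)$. Then $x_\varepsilon\in X$ and
$$
\rho_\varepsilon(x_\varepsilon)=1,\qquad Lx_\varepsilon=2a_\varepsilon\nabla\rho_\varepsilon(x_\varepsilon),\qquad A(x_\varepsilon)=a_\varepsilon\in(0,c+2\varepsilon].
$$
By (2), $2\lambda_*a_\varepsilon\le4M^2a_\varepsilon^2$, so $a_\varepsilon\ge\lambda_*/(2M^2)$.

The paths $x_\varepsilon$ are uniformly bounded and uniformly Lipschitz. Along a sequence $\varepsilon\to0$ they converge uniformly to some $x^*\in X$, and their derivatives converge weakly in $L^2$. Hence
$$
j(x^*)=1,\qquad A(x^*)=\lim a_\varepsilon\in(0,c].
$$
In particular $x^*$ is a nonconstant Ψ-path in $\partial D$.

Fix $u\in D$. For small $\varepsilon$, (9) gives
$$
\langle Lx_\varepsilon,u-x_\varepsilon\rangle\le2a_\varepsilon(\rho_\varepsilon(u)-1)\le0 .
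$$
The left side converges weakly in $L^2$ to $\langle Lx^*,u-x^*\rangle$, which is therefore nonpositive almost everywhere. Letting $u$ run through a countable dense subset of $D$ gives (1).

So $x^*$ is a generalized Ψ-characteristic with $0<A(x^*)\le c$. Since every positive action is at least $c$, we have $A(x^*)=c$, and this is the minimum.

**The case of $C^1$ boundary.** Here (1) says that $\dot x=|\dot x|J\nu(x)$ almost everywhere. Note that $\langle\nu(z),z\rangle>0$ on $\partial D$.

A Ψ-characteristic satisfies $\dot x=\alpha J\nu(x)$ with $\alpha$ continuous and nowhere zero. If its action is positive, then $\alpha>0$, so it is a generalized Ψ-characteristic and its action is at least $c$.

Conversely, parametrize $x^*$ by Euclidean arc length on an interval $[0,T]$. Then $\dot x^*=J\nu(x^*)$ almost everywhere. The right side is continuous, so $x^*$ is a $C^1$ immersion. Suppose that $x^*(s)=x^*(t)$ with $0<t-s<T$. Deleting the loop $x^*|_{[s,t]}$ leaves a generalized Ψ-characteristic with action strictly between $0$ and $c$, which is impossible. So $x^*$ is embedded, and is a Ψ-characteristic of action $c$. ∎

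**Remark.** Since $\ell(x^*)=2c$, equality holds in Proposition 2 for $y=x^*$. Thus
$$
c^\Psi_{\rm HZ}(D)=\min\Big\{\frac{\ell(y)^2}{4A(y)}:\ y\text{ a Ψ-path with }A(y)>0\Big\}.
$$
This is the length form of Clarke's dual characterization. Earlier proofs start from the dual problem, whereas here its solution is a consequence.
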